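\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\done}{\hfill $\Box$}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title{A Classification of Ideal Two-Level Autocorrelation Sequences of Bounded Degree via Gauss Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sequences with ideal two-level autocorrelation, such as those of Lin, are usually verified by factoring their Fourier coefficients into Gauss sums. We prove a converse for $p$-ary sequences of period $p^n-1$ and algebraic degree at most $D$. If $p$ is large in terms of $n$ and $D$, then all but $O(p^{n-1})$ Fourier coefficients of every such ideal sequence are given by one product of Gauss sums, up to a constant and roots of unity. If, in addition, $n$ is a prime which is large in terms of $D$, then the sequence is a termwise power of an $m$-sequence or of a Helleseth--Gong sequence. Thus the list of known constructions is complete in this range. The proof uses convolution of perverse sheaves on a torus, Stickelberger's theorem, and sparse circulant matrices.
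\end{abstract}

\section{Introduction}

A basic problem of sequence design is to find all sequences with ideal two-level autocorrelation. Few constructions of period $p^n-1$ are known. For every $p$ there are the $m$-sequences and the subfield construction of Gordon, Mills and Welch \cite{GMW}. For odd $p$ there are the sequences of Helleseth and Gong \cite{HG}. Further families exist for $p=2$ \cite{DD} and for $p=3$. The ternary family conjectured by Lin was established by Hu, Shao, Gong and Helleseth \cite{HSGH}, and within larger families by Arasu, Dillon and Player \cite{ADP}. Both papers start from a product of Gauss sums and use Stickelberger's theorem to show that it is the Fourier transform of a sequence.

Much less is known in the opposite direction. Gong and Golomb \cite{GG} observed that the decimation-Hadamard transform, which multiplies Fourier coefficients by Gauss sums, gave no unknown binary examples in their searches. They took this as evidence that the known families are complete. Pott and Wang \cite{PW} proved that every ideal sequence of period $p^n-1$ is homogeneous over $\F_p$, up to an additive constant. Complete lists have been obtained by computer for small parameters; see \cite{Gordon}. Two questions therefore remain. Does every ideal sequence of period $p^n-1$ come from Gauss sums? Are there families which have not been found?

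In this paper we study both questions for sequences of bounded algebraic degree in large characteristic. Nothing is assumed about how the sequence was constructed, about its coefficients, or about its number of trace terms. Theorem \ref{thm_gauss} gives a factorization into Gauss sums for every $n\ge2$. Theorem \ref{thm_main}, our main result, shows that for large prime $n$ the only examples are the $m$-sequences, the Helleseth--Gong sequences, and their termwise powers.

We use the convolution theory of Gabber and Loeser \cite{GL}, in the spirit of \cite{FFK}, and the Horn parametrization of Kapranov \cite{Kap} and Huh \cite{Huh2}. The closest geometric predecessor is the work of Graf von Bothmer, Ranestad and Sottile \cite{GRS}, who classified the ternary forms with birational logarithmic gradient. The conic in their list is the Helleseth--Gong form for $n=3$.

Section \ref{sec_pre} translates the problem to a torus. Section \ref{sec_1} proves the factorization and deduces the classification from a geometric statement, which is proved in Section \ref{sec_2}. Section \ref{sec_con} says what remains open.

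\section{Preliminaries}\label{sec_pre}

Fix $n\ge2$ and $D\ge1$. Let $p>D+1$ be a prime, $q=p^n$, $N=q-1$ and $\omega=e^{2\pi i/p}$. Let $Tr$ be the trace from $\F_q$ to $\F_p$. We write $\{x\}$ for the fractional part, $\saw{x}=\{x\}-1/2$, and $\Eu$ for the Euler characteristic.

\subsection{Ideal Sequences of Bounded Degree}

A sequence $S=\{s_i\}$ over $\F_p$ of period $N$ is {\em ideal} if $\sum_{i=0}^{N-1}\omega^{s_{i+\tau}-s_i}=-1$ for $0<\tau<N$. A {\em form of degree $\delta\geq1$} is a function $f:\F_q\to\F_p$ of the shape
$$f(u)=h(u,u^p,\dots,u^{p^{n-1}}),\qquad h=\sum_{e\in\mathcal E}c_eu_0^{e_0}\cdots u_{n-1}^{e_{n-1}},\quad c_e\in\F_q^*,$$
where $h$ is a homogeneous polynomial of degree $\delta$.

\begin{definition}
$S$ has {\em degree at most $D$} if $s_i=\nu^if(\alpha^i)$ for some $\nu\in\F_p^*$, some $\alpha\in\F_q^*$, and some form $f$ of degree $\delta\le D$.
\end{definition}

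By \cite{PW}, this includes, up to an additive constant, every ideal sequence whose trace representation has only exponents of $p$-ary weight at most $D$.

The $m$-sequences have degree 1. For odd $n$ and $0<k<n$, the map $L_k(u)=u^{p^k}+u^{p^{n-k}}$ has inverse $\frac12\sum_{j=0}^{n-1}(-1)^ju^{p^{(2j+1)k}}$. Up to shifts and nonzero scalar factors, the {\em Helleseth--Gong sequences} are
\begin{equation}\label{eq_HG}
s_i=\nu^i\,Tr\big(\alpha^iL_k^{-1}(\alpha^i)\big),\qquad \nu\alpha^2\mbox{ primitive in }\F_q .
\end{equation}
They are ideal \cite{HG} and have degree 2. Substituting $x=(\nu\alpha^2)^i$ gives the usual expression in the terms $Tr(x^{(p^{2j}+1)/2})$.

\subsection{The Torus of a Sequence}

Let $S$ be ideal of degree at most $D$. Let $\sigma$ be the cyclic shift of $\Z^n$. It preserves $\mathcal E$, and $c_{\sigma e}=c_e^p$. Let $\Lambda$ be the lattice generated by $\mathcal E$, and $T$ the torus with character lattice $\Lambda$. We regard $h=\sum c_et^e$ as a function on $T$. The cocharacter $\iota\in\Lambda^*$ which equals 1 on $\mathcal E$ satisfies $h(\iota(c)t)=c\,h(t)$. The group
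$$T_p=\{t\in T(\overline{\F}_p):\ t^{\sigma e}=(t^e)^p\mbox{ for all }e\in\Lambda\}$$
consists of the $\F_p$-points of the twist of $T$ by $\sigma$. Its order $|\det(p-\sigma\,|\,\Lambda)|$ is $N$ if $\Lambda$ has rank $n$, and is smaller otherwise. The pair $(\nu,\alpha)$ defines $g\in T_p$ with $s_i=h(g^i)$. Since $S$ has least period $N$, the lattice $\Lambda$ has rank $n$ and $g$ generates $T_p$.

Put $V=\{t\in T:h(t)=1\}$ and $R=V\cap T_p$. The hypersurface $V$ is smooth and irreducible, being isomorphic to an open subset of $T/\iota(\mathbb G_m)$. No translation other than the identity preserves $V$, because such a translation preserves $h$ and $\mathcal E$ generates $\Lambda$. For a character $\chi$ of $T_p$, let
$$F(\chi)=\sum_{t\in T_p}\chi(t)\,\omega^{h(t)} .$$
The ideal property says that $|F(\chi)|^2=q$ for $\chi\ne1$ and $|F(1)|=1$.

\begin{lemma}\label{lem_basic}
\begin{enumerate}
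\item[(i)] The number $r(\lambda)=|R\cap\lambda R|$ is $p^{n-1}$ for $\lambda=1$, is $0$ for the other $\lambda\in\iota(\F_p^*)$, and is $p^{n-2}$ for the remaining $\lambda\in T_p$.
\item[(ii)] If $\gcd(b,p-1)=1$, then $\{s_i^b\}$ is ideal.
\item[(iii)] After a shift of $S$, we have $c_{\sigma e}=c_e\in\F_p$ for all $e$.
\end{enumerate}
\end{lemma}

{\bf Proof. }By homogeneity, $F(1)$ is an integer congruent to $N$ modulo $p$, so $F(1)=-1$ and $|R|=p^{n-1}$. For $\lambda\notin\iota(\F_p^*)$, homogeneity and the ideal property give $\sum_t\omega^{ah(t)+a'h(\lambda t)}=-1$ for all $(a,a')\ne(0,0)$. Hence $(h(t),h(\lambda t))$ takes each value $p^{n-2}$ times, except that $(0,0)$ is taken once less. For $\lambda=\iota(c)$ we have $h(\lambda t)=c\,h(t)$. This proves (i) and (ii).

For (iii), let $\Phi=\sum\omega^{h(t)}[t]$, $\Phi'=\sum\omega^{h(t)}[t^p]$ and $\Sigma=\sum[t]$ in $\Z[\omega][T_p]$. Then $\Phi\Phi^*=\Phi'\Phi'^*=q-\Sigma$ and $(q-\Sigma)(1+\Sigma)=q$. So $U=\Phi'/\Phi$ has coefficients in $\Z[\omega,1/p]$. The automorphism which fixes $\omega$ and raises $N$th roots of unity to the power $p$ fixes every prime above $p$. Hence every $\chi(U)$ is a unit, $NU$ is integral, and $U\in\Z[\omega][T_p]$. Since $UU^*=1$ and the coefficients of $U$ sum to 1, Kronecker's theorem shows that $U$ is a group element. Thus $\{t^p:t\in R\}$ is a translate of $R$. As $\gcd(|R|,N)=1$, we can shift so that $\prod_{t\in R}t=1$. Then this translate is $R$ itself, and $h(t^p)=h(t)$. \done

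\medskip
We always normalize $h$ as in (iii).

\subsection{Admissible Families}

There are finitely many sets $\mathcal E$ for given $n$ and $D$. For each of them, a normalized polynomial is an $\F_p$-point of $\mathrm{Spec}\,\Z[c_e^{\pm1}]/(c_{\sigma e}-c_e)$. An {\em admissible family} is an integral closed subscheme $Z$ of this scheme which dominates $\mathrm{Spec}\,\Z$, and in which the points given by ideal sequences are dense. If a set of such points involves infinitely many primes, then it is dense in some admissible family, namely in a component of its closure.

We embed an algebraic closure $\overline{\Bbbk}$ of the function field $\Bbbk$ of $Z$ in $\C$. The {\em generic member} of $Z$ is then a complex polynomial.

\subsection{Sheaves and Gauss Sums}

We use the following published results.

\begin{enumerate}
\item[(F1)] \cite{GL,Kr}. Perverse sheaves on a torus have $\Eu\ge0$. Modulo those with $\Eu=0$, the convolutions $*_!$ and $*_*$ agree and are perverse. They define a Tannakian category, in which the dimension is $\Eu$. In characteristic $p$, a simple perverse sheaf with $\Eu=0$ is stable, up to isomorphism, under translation by a nontrivial subtorus.

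\item[(F2)] \cite{LS}. Over $\C$, the Mellin transform takes a holonomic $\mathcal D$-module on $T$ to a vector space of dimension $\Eu$ over $\C(z_1,\dots,z_n)$, with a semilinear action of the translations by $\Z^n$. It is exact and takes convolution to tensor product. A simple module with $\Eu>0$ embeds in its transform and is determined by it.

\item[(F3)] \cite{SFFK}. Let $a,a'$ be the trace functions of geometrically simple perverse sheaves over $\F_p$, pure of weight 0 and of bounded complexity. Then $\sum|a|^2=1+O(p^{-1/2})$, and $\sum a\overline{a'}=O(p^{-1/2})$ unless the sheaves are geometrically isomorphic. The complexity is bounded for the fibres of a constructible family, their simple constituents, and translates of these.

\item[(F4)] \cite{FK,Huh1}. Let $W$ be a smooth closed subvariety of a complex torus. A generic translation invariant 1-form has exactly $(-1)^{\dim W}\Eu(W)$ zeros on $W$.

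\item[(F5)] \cite{Saito}. Let $W$ be the complement of a divisor with simple normal crossings in a smooth projective variety over $\F_p$. For a component $E$, let $E^\circ$ be the part of $E$ lying on no other component. Let $\mathcal L$ be a tame sheaf of rank one and finite order on $W$. Its local monodromy along $E$ defines a Gauss sum over the field of constants of $E$. Up to a root of unity and a factor independent of $\mathcal L$, the determinant of Frobenius on $H_c^*(W,\mathcal L)$ is the product of these Gauss sums to the powers $-\Eu(E^\circ)$.
\end{enumerate}

Let $\val$ be a $p$-adic valuation with $\val(p)=1$, and let $\chi_{\mathfrak p}$ be the Teichm\"uller character. Stickelberger's theorem says that the Gauss sum of $\chi_{\mathfrak p}^{-k}$ over $\F_{p^m}$ has valuation $\sum_{i=0}^{m-1}\{p^ik/(p^m-1)\}$.

\section{Proof of the Classification: Part I}\label{sec_1}

Let $\mathcal M$ be the constant sheaf on $V$ placed in degree $1-n$, which is a simple perverse sheaf. Let $\mathcal M^-$ be its image under $t\mapsto t^{-1}$. This is its Tannakian dual. Put $\mathcal K=\mathcal M*_!\mathcal M^-$. For an ideal sequence, the trace function of $\mathcal K$ on $T_p$ is the function $r$ of Lemma \ref{lem_basic}.

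\begin{lemma}\label{lem_cartan}
Suppose that $\Eu(\mathcal M)\ge2$ for the generic member of an admissible family. Then $\mathcal K$ has a simple constituent $\mathcal P$ of multiplicity one with $\Eu(\mathcal P)>1$, whose isomorphism class is fixed by $\sigma$ and by $\mathrm{Gal}(\overline{\Bbbk}/\Bbbk)$.
\end{lemma}

{\bf Proof. }By (F1), $\mathcal M$ corresponds to a faithful irreducible representation $W$ of a reductive group $\mathcal G$. We first show that the irreducible representations of $\mathcal G/\mathcal G^\circ$ correspond to skyscraper sheaves $\delta_\lambda$. The argument is familiar from difference Galois theory \cite{vdPS}.

By the Riemann--Hilbert correspondence and (F2), the algebra of functions on $\mathcal G/\mathcal G^\circ$ gives a finite \'etale algebra over $\C(z_1,\dots,z_n)$ on which $\Z^n$ acts. Each field factor is stable under a subgroup of finite index. Its branch divisor in $\C^n$ is then invariant under a Zariski dense group of translations, so it is empty, and the factor is $\C(z_1,\dots,z_n)$. Hence the algebra is spanned by idempotents, which $\Z^n$ permutes. Diagonalizing this action writes it as a sum of transforms of sheaves $\delta_\lambda$, as claimed.

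If $\delta_\lambda$ occurs in $\mathrm{End}_{\mathcal G^\circ}(W)$, then $\delta_\lambda*\mathcal M\cong\mathcal M$, so $\lambda V=V$ and $\lambda=1$. By Schur's lemma, $W$ is irreducible under $\mathcal G^\circ$, and hence under its derived group. Let $\mu\neq0$ and $\mu^*$ be the highest weights of $W$ and $W^*$ for that group. The component of $W\otimes W^*$ of highest weight $\mu+\mu^*$ has multiplicity one and dimension greater than one, and is stable under $\mathcal G$. Every tensor autoequivalence fixing $W$ fixes it. Both $\sigma$ and the Galois group act by such equivalences. \done

\begin{theorem}\label{thm_euler}
The generic member of an admissible family has $\Eu(V)=(-1)^{n-1}$.
\end{theorem}

{\bf Proof. }After shrinking $Z$, we may assume that $\Eu(V)$ is constant, and that the simple constituents of $\mathcal K$ specialize to those of every fibre, with the same multiplicities and Euler characteristics \cite[Section 6]{BBD}. We consider points of $Z$ given by ideal sequences, with $p\to\infty$. By (F1), $\Eu(\mathcal M)>0$, since $V$ has trivial stabilizer.

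Suppose that $\Eu(\mathcal M)\ge2$. The specialization of $\mathcal P$ is stable under the twisted Frobenius. Its stabilizer in $T$ has bounded order. Indeed, the stabilizer preserves the constructible function $t\mapsto\Eu(\mathcal P_t)$. In characteristic 0 this function is not invariant under a nontrivial subtorus, because its Euler integral is $\Eu(\mathcal P)\ne0$.

The function $r$ is a signed sum of boundedly many trace functions of simple perverse sheaves over $\F_p$. Those which are not geometrically simple have trace function zero. The others are of two kinds.

1) A constituent with $\Eu=0$ is stable under a nontrivial subtorus $H$, which we may take to be defined over $\F_p$. Its trace function is an eigenfunction for the translations by $H(\F_p)$.

2) A constituent with $\Eu>0$ lies in perverse degree 0 and is pure of weight $2n-2$, since it occurs in both $*_!$ and $*_*$. Write the trace functions of these constituents as $p^{n-1}a_j$, where $a_0$ belongs to $\mathcal P$.

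Let $\Pi$ be the orthogonal projection which removes the eigenspaces occurring in 1), and also the functions invariant under $\iota(\F_p^*)$. The projection of $a_0$ to one of these spaces has squared norm at most
$$\frac1{|H(\F_p)|}\sum_{\lambda\in H(\F_p)}\Big|\sum_ta_0(\lambda t)\overline{a_0(t)}\Big|=O(p^{-1/2}),$$
by (F3) and the bound on the stabilizer. These projections commute, so $\|\Pi a_0-a_0\|\to0$. By (F3) and multiplicity one,
$$p^{1-n}\ip{r}{\Pi a_0}=\sum_j\ip{a_j}{\Pi a_0}\longrightarrow1 .$$
On the other hand, Lemma \ref{lem_basic}(i) shows that $r-p^{n-1}\delta_1$ is invariant under $\iota(\F_p^*)$. So the same quantity equals $\ip{\delta_1}{\Pi a_0}$. This tends to 0 by (F3), because $\mathcal P\not\cong\delta_1$. We have a contradiction. \done

\begin{theorem}\label{thm_gauss}
For all $n\geq2$ and $D$ there is a constant $C$ with the following property. Let $p>C$, and let $S$ be ideal of degree at most $D$. Then there are a number $c$, at most $C$ homomorphisms $\varphi_j:\F_{p^{m_j}}^*\to T_p$ with $m_j\le C$, and integers $\epsilon_j$ with $|\epsilon_j|\le C$, such that
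$$F(\chi)=c\,\zeta(\chi)\prod_jG(\chi\circ\varphi_j)^{\epsilon_j}$$
for all but at most $Cp^{n-1}$ characters $\chi$. Here $G$ denotes a Gauss sum and $\zeta(\chi)$ is a root of unity.
\end{theorem}

{\bf Proof. }By noetherian induction, it suffices to treat a dense open subset of an admissible family. Choose a $\sigma$-equivariant smooth projective compactification of the generic $V$ with simple normal crossings, and spread it out over such a subset. After blowing up strata, conjugate boundary components are disjoint. For a geometric boundary component $E$, define
$$\ip{e}{v_E}=\mathrm{ord}_E(t^e),\qquad \epsilon_E=(-1)^{n}\Eu(E^\circ).$$
The vector $v_E\in\Lambda^*$ is nonzero, since $V$ is closed in $T$. These data do not depend on $p$.

The characters of $T_p$ are
$$\chi_y(t)=\chi_{\mathfrak p}\big(t^{(p\sigma^{-1}-1)y}\big)^{-1},\qquad y\in Y_p=(p\sigma^{-1}-1)^{-1}\Lambda/\Lambda .$$
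The local monodromy of $\chi_y$ along $E$ is trivial exactly when $\ip{y}{v_E}\in\Z$. Call $y$ {\em regular} if none of the numbers $\ip{y}{v_E}$ and $\ip y\iota$ is an integer. All but $O(p^{n-1})$ points of $Y_p$ are regular.

For regular $y$, the cohomology of the Kummer sheaf of $\chi_y$ on $V$ is the same with and without compact supports. Since $V$ is affine, it lies in degree $n-1$. By Theorem \ref{thm_euler} it has dimension one. So its trace of Frobenius, which is $\pm\sum_{t\in R}\chi_y(t)$, equals its determinant, and (F5) applies. Finally, homogeneity gives $F(\chi_y)=G(\chi_y\circ\iota)\sum_{t\in R}\chi_y(t)$. \done

\medskip
By Stickelberger's theorem, this proof shows that for regular $y\in Y_p$,
\begin{equation}\label{eq_val}
\val F(\chi_y)=\mbox{constant}+\saw{\ip y\iota}+\sum_E\epsilon_E\saw{\ip{y}{v_E}} .
\end{equation}
The sum runs over the geometric components, and the constant does not depend on $y$.

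\begin{theorem}\label{thm_shape}
For every $D$ there is $n_0>D+1$ with the following property. Let $n\ge n_0$ be prime, and suppose that the generic member $h$ of an admissible family is not a proper power in $\C[u_0,\dots,u_{n-1}]$. Then there is a $\sigma$-orbit of independent vectors $a_0,\dots,a_{n-1}\in\Lambda^*$ such that the substitution $t^e=\prod_ix_i^{\ip e{a_i}}$ gives
$$h=c\sum_ix_i\qquad\mbox{or}\qquad h=c\sum_ix_i\,\big((\sigma^k+\sigma^{-k})^{-1}x\big)_i\quad(0<k<n).$$
\end{theorem}

Section \ref{sec_2} is devoted to the proof of Theorem \ref{thm_shape}. We first deduce the classification.

\begin{theorem}\label{thm_main}
Let $n\ge n_0(D)$ be prime, and let $p$ be a prime which is large in terms of $n$ and $D$. Then every ideal $p$-ary sequence of period $p^n-1$ and degree at most $D$ has the form $s_i=w_i^{\,b}$, where $\gcd(b,p-1)=1$ and $\{w_i\}$ is an $m$-sequence or a Helleseth--Gong sequence. Conversely, all sequences of this form are ideal.
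\end{theorem}

{\bf Proof. }The converse follows from \cite{HG} and Lemma \ref{lem_basic}(ii).

Let $S$ be ideal. Write $h=c\,h_1^b$ with $b$ maximal and with $h_1$ defined over $\F_p$. The shift multiplies $h_1$ by a root of unity of order dividing both $b\le D$ and $n$, so it fixes $h_1$. Thus $s_i=c\,\nu^if_1(\alpha^i)^b$ for a form $f_1$. Let $\rho$ be a character of $\F_p^*$ with $\rho^b=1$. Then $\rho(s_i)=\rho(c)\rho(\nu)^i$ whenever $s_i\ne0$. By Lemma \ref{lem_basic}(i), $s_i=s_{i+1}=1$ for some $i$, so $\rho(c)=\rho(\nu)=1$. Since $S$ takes every value, $\rho=1$. Hence $\gcd(b,p-1)=1$, and the termwise $b$th root of $S$ is ideal of degree at most $D$. We may therefore assume that $h$ is not a proper power.

Suppose that there are counterexamples for infinitely many $p$. They are dense in some admissible family. Its generic member is not a proper power, since being a proper power is a closed condition. So Theorem \ref{thm_shape} applies, and its formula specializes to some counterexample.

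In the linear case, $T_p=\F_q^*$ and $h=c\,Tr(x)$, so $S$ is an $m$-sequence. In the quadratic case, all monomials $x_ix_j$ occur in $h$. The map $\F_p^*\times\F_q^*\to T_p$, $(\nu,x)\mapsto(\nu x^{p^i+p^j})_{i,j}$, has kernel $\{\nu x^2=1\}$ because $n$ is odd. So $T_p\cong\F_q^*$ through $\nu x^2$, and $h=c\,\nu\,Tr(xL_k^{-1}(x))$. This is (\ref{eq_HG}). Both cases contradict the choice of $S$. \done

\section{Proof of the Classification: Part II}\label{sec_2}

Let $h$ be as in Theorem \ref{thm_shape}. In this section, $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ and depend only on $D$.

Consider the logarithmic gradient
$$\gamma:T\to\Lambda\otimes\C,\qquad \gamma(t)=\sum_ec_et^e\,e .$$
It satisfies $\ip{\gamma(t)}\iota=h(t)$ and $\gamma(\iota(c)t)=c\,\gamma(t)$. The zeros on $V$ of the invariant 1-form given by $y\in\Lambda\otimes\C$ are the points where $\gamma(t)$ is proportional to $y$. By (F4) and Theorem \ref{thm_euler}, $\gamma$ is birational.

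We recall how this gives a Horn parametrization \cite{Kap,Huh2}. Regard $t$ as a rational function of $y=\gamma(t)$. In a basis of $\Lambda$ we have $\sum y_i\,d\log t_i=dh=d\ip y\iota$. Suppose that $t^e$ has order $\ip e\beta$ along a prime divisor of $\Lambda\otimes\C$, where $\beta\ne0$. Taking residues shows that this divisor is the hyperplane $\ip y\beta=0$. Hence there is a unique finite set $B\subset\Lambda^*$ of pairwise non-proportional vectors such that
\begin{equation}\label{eq_horn}
t^e=\lambda_e\prod_{\beta\in B}\ell_\beta^{\ip e\beta},\qquad \ell_\beta=\ip y\beta=\sum_e\ip e\beta c_et^e,\qquad \sum_{\beta\in B}\beta=\iota,
\end{equation}
with constants $\lambda_e$. The last identity follows from homogeneity.

Let $\mathcal D$ be the set of prime divisors of $T$ on which some $\ell_\beta$ vanishes. We use the same letter $\Delta$ for such a divisor and for its equation. By (\ref{eq_horn}), $\gamma$ is an isomorphism from the complement of these divisors to the complement of the hyperplanes. Comparing the units on the two sides gives a $\sigma$-equivariant exact sequence
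\begin{equation}\label{eq_exact}
0\to\Lambda\to\Z^B\stackrel{A}{\longrightarrow}\Z^{\mathcal D}\to0,\qquad A_{\Delta\beta}=\mathrm{ord}_\Delta(\ell_\beta)\ge0 .
\end{equation}
So the rows of $A$ are a basis of the relations among the vectors $\beta$. We say that $\beta$ {\em occurs} in $\Delta$ if $A_{\Delta\beta}>0$. At least three vectors occur in each $\Delta$.

Define the Jacobian $J$ by $\bigwedge dy_i=J\bigwedge d\log t_i$. Up to a constant, $J=\det(u_i\partial_i\,u_j\partial_jh)$, a form of degree $n\delta$ in $u$. A logarithmic form has at most a simple pole. Hence, for every linearly independent subset $B'\subset B$,
\begin{equation}\label{eq_ord}
\mathrm{ord}_\Delta J\ \ge\ \sum_{\beta\in B'}A_{\Delta\beta}-1 .
\end{equation}
In particular, every $\Delta\in\mathcal D$ divides $J$.

\begin{lemma}\label{lem_orbit}
The shift acts freely on $B$ and on $\mathcal D$. One orbit $a_0,\dots,a_{n-1}$ in $B$ consists of independent primitive vectors with the following property. The order of any Laurent polynomial on $T$ along the hyperplane $\ell_{a_i}=0$ is the minimum of $\ip e{a_i}$ over its exponents $e$.
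\end{lemma}

{\bf Proof. }The shift has trace 0 on $\Lambda$. By (\ref{eq_exact}), it has equally many fixed points in $B$ and in $\mathcal D$. A fixed $\beta$ is proportional to $\iota$, so there is at most one. Suppose that there is one. Then every prime divisor of $h$ on $T$ lies in $\mathcal D$. Since $\delta<n$, all of them are fixed, and $h$ has no monomial factor. As $h$ is not a proper power, it is itself the equation of the fixed $\Delta$. It then divides three non-proportional forms $\ell_\beta$ of its own degree, which is absurd.

The Jacobian is a unit off the hyperplanes, so $J$ is a constant times $\prod\ell_\beta^{\kappa_\beta}$. Here $\sum\kappa_\beta=n$ by homogeneity, and $\kappa_\beta\le1$ because $\bigwedge d\log t_i$ is logarithmic. Choose $a_0$ with $\kappa_{a_0}=1$. The residue of $\bigwedge d\log t_i$ along $\ell_{a_0}=0$ is nonzero. So the monomials of a basis of $a_0^\perp$ remain algebraically independent on this hyperplane. This gives the formula for the order. Since the order takes the value 1, the vector $a_0$ is primitive.

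As $h=\ip y\iota$ has no pole, $\ip e{a_i}\ge0$ on $\mathcal E$. Thus $\sum a_i=d\,\iota$ for an integer $d\geq1$. Since $n$ is prime, a free orbit of rational vectors with nonzero sum is independent. \done

\medskip
In the coordinates $x_i$ of Theorem \ref{thm_shape}, $h$ is a form of degree $d$. Our aim is to prove that $d\le2$. Write each $\Delta$ as a form in $x$ without monomial factors. By Lemma \ref{lem_orbit}, up to constants,
\begin{equation}\label{eq_factor}
\ell_{a_i}=x_i\frac{\partial h}{\partial x_i}=x_i\prod_\Delta\Delta^{A_{\Delta a_i}},\qquad
\ell_\beta=\prod_\Delta\Delta^{A_{\Delta\beta}}\quad\mbox{for the other }\beta,
\end{equation}
and $J=\prod_ix_i\prod_\Delta\Delta^{\mathrm{ord}_\Delta J}$.

Let $|\mathcal D|=vn$, so that $|B|=(v+1)n$. If $v=0$, then $\sum a_i=\iota$, so $d=1$ and we are done. Assume that $v\ge1$. Counting degrees in $u$ shows that $v\le D$, since each $\Delta$ divides $J$, and that each column of $A$ has sum at most $D$. So $A$ is a $v\times(v+1)$ array of circulant matrices, which together involve at most $D(D+1)$ shifts, counted with multiplicity.

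By Dirichlet's approximation theorem, we can replace $\sigma$ by another generator of $\langle\sigma\rangle$ so that all these shifts have size $o(n)$. We then lift $A$ to a matrix $A(X)$ over $\Z[X^{\pm1}]$. Write $B=\{\beta_{j,i}:0\le j\le v,\ i\in\Z/n\}$ with $\beta_{0,i}=a_i$, and let $A_0$ be $A$ without the columns having $j=0$.

Let $P_0=\det A_0(X),P_1,\dots,P_v$ be the signed maximal minors of $A(X)$. The absolute values of their coefficients sum to $O(1)$, and their exponents lie in $[-L,L]$ with $L=o(n)$. The matrix $A_0$ is nonsingular because the $a_i$ are independent. Hence $P_0$ is invertible modulo $X^n-1$, and we have an isomorphism
\begin{equation}\label{eq_model}
\Lambda^*\otimes\Q\cong\Q[X]/(X^n-1),\qquad \beta_{j,i}\mapsto X^iP_j .
\end{equation}
The $P_j$ are nonzero, and no two are associates in $\Q[X^{\pm1}]$. We shall often use the fact that a congruence modulo $X^n-1$ is an identity if all its exponents lie in an interval of $n$ integers. By the degree of a Laurent polynomial we mean the difference of its extreme exponents.

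\begin{lemma}\label{lem_bounded}
We have $d=O(1)$, and each $\beta\in B$ is $O(1)$ times a primitive vector. The coefficients of $P_0$ have no common prime factor.
\end{lemma}

{\bf Proof. }Take degrees in (\ref{eq_factor}). The numbers $\deg\Delta/d$ solve a linear system with right side $(1,\dots,1)$ and bounded nonsingular matrix $A_0(1)$. They determine $1-1/d$, so $d$ has $O(1)$ possible values.

The coefficients of $P_0,\dots,P_v$ form an integer vector in the kernel of $A$, and hence an element of $\Lambda$. On each orbit of $B$ it takes a nonzero bounded value. This gives the second assertion.

Suppose that a prime $l$ divides $P_0$. Since $A$ is onto modulo $l$, it does not divide some $P_j$. For $e\in\mathcal E$ put $Q_j=\sum_i\ip e{\beta_{j,i}}X^{-i}$. By (\ref{eq_model}), $P_jQ_0\equiv P_0Q_j\pmod{X^n-1}$. Now $Q_0$ has at most $d$ terms, so its exponents miss a cyclic interval of length at least $n/d-1>2L$. Hence $P_jQ_0=0$ in $\F_l[X^{\pm1}]$ for a suitable lift of $Q_0$, and $l$ divides $Q_0$. As $\mathcal E$ generates $\Lambda$, this contradicts the primitivity of $a_0$. \done

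\medskip
We next relate $B$ to the Gauss sums. For a primitive $b\in\Lambda^*$, collect the terms of (\ref{eq_val}) on the line through $b$:
$$\Psi_b(z)=\sum_{v_E=k_Eb}\epsilon_E\saw{k_Ez}.$$
Let $m_b=m$ if $\pm mb\in B\cup\{-\iota\}$ for some $m>0$, and let $m_b=0$ otherwise.

\begin{lemma}\label{lem_jumps}
Away from its jumps, $\Psi_b(z)=\sum_{\theta\in\Q/\Z}n_\theta\saw{z-\theta}$, with integers $n_\theta$ such that $\sum_\theta|n_\theta|=m_b$.
\end{lemma}

{\bf Proof. }Let $n_\theta^\pm$ be the sum of the $\epsilon_E$ with $v_E=k_Eb$, $\pm k_E>0$ and $k_E\theta=0$. The distribution relation for $\saw{\cdot}$ gives the formula with $n_\theta=n_\theta^+-n_\theta^-$. Blowing up boundary strata only adds components with $\epsilon_E=0$, so we may do this freely.

1) We show that $\sum_\theta(n^+_\theta+n^-_\theta)=m_b$. Let $\mu\in\Lambda$ be primitive, and let $V_\mu$ be a generic fibre of $t^\mu$ on $V$. By (F4), $(-1)^n\Eu(V_\mu)$ counts the points of $V_\mu$ where $\gamma(t)$ is proportional to a point of the line $y+\C\mu$, with $y$ generic. Such a line misses all intersections of two hyperplanes $\ell_\beta=0$, so these points lie on no $\Delta$. Their number is therefore the degree of the rational function $t^\mu h^{-\ip\mu\iota}$ on this line. Using (\ref{eq_horn}) on one side and A'Campo's formula \cite{AC} on the other, we get
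$$\sum_{\beta\in B\cup\{-\iota\}}\max(\ip\mu\beta,0)=(-1)^n\Eu(V_\mu)=\sum_E\epsilon_E\max(\ip\mu{v_E},0).$$
Both sides are piecewise linear in $\mu$. Comparing their changes of slope across $b^\perp$ gives $m_b=\sum\epsilon_E|k_E|$, as required.

2) We show that $n_\theta^\pm\ge0$ and $n_\theta^+n_\theta^-=0$. Write $T=\mathbb G_m\times T'$, with first factor $b$ and projection $\pi:T\to T'$, and embed $T$ in $\mathbb P^1\times T'$. Twist $\mathcal M$ by the rank one local system on $\mathbb G_m$ with monodromy $e^{2\pi i\theta}$, and call the result $\mathcal M_\theta$. Its unipotent nearby cycles at $0$ and at $\infty$ are perverse sheaves on $T'$. By A'Campo's formula their Euler characteristics are $n_\theta^+$ and $n_\theta^-$. So these numbers are nonnegative.

If $n_\theta^\pm>0$, then the kernel $\mathcal N^\pm$ of the logarithm of monodromy also has $\Eu>0$, because the nearby cycles are a successive extension of subobjects of $\mathcal N^\pm$. The sheaf $\mathcal M_\theta$ is simple and is not a pullback from $T'$. Hence $\pi_!\mathcal M_\theta$ and $\pi_*\mathcal M_\theta$ are perverse, and the kernel of the natural map between them is $\mathcal N^+\oplus\mathcal N^-$. Therefore
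$$\Eu(\mathcal N^+)+\Eu(\mathcal N^-)\le\Eu(\pi_!\mathcal M_\theta)=1 .$$
So at most one of $n_\theta^\pm$ is nonzero. \done

\medskip
The next lemma is a form of the divisibility bounds of McEliece and of Adolphson and Sperber \cite{AS}.

\begin{lemma}\label{lem_div}
For an ideal sequence in the family and $0\neq y\in Y_p$,
$$\frac1d\sum_i\{\ip y{a_i}\}\ \le\ \val F(\chi_y)\ \le\ n-\frac1d\sum_i\{-\ip y{a_i}\}.$$
\end{lemma}

{\bf Proof. }Since $\delta<n$, the shift acts freely on $\mathcal E$, and $h(t)$ is a sum of terms $Tr(c_et^e)$, one for each orbit. Expand each of them by $\omega^{Tr(z)}=N^{-1}\sum_\chi G(\chi)\overline\chi(z)$, as in \cite{HSGH}, and sum over $t$. By Stickelberger's theorem, every surviving term has valuation $\sum_{e\in\mathcal E}z_e$ for some numbers $z_e\in[0,1)$ with $\sum z_ee\equiv y\pmod\Lambda$. Since $\ip e{a_i}\ge0$,
$$\sum_i\{\ip y{a_i}\}\le\sum_ez_e\sum_i\ip e{a_i}=d\sum_ez_e .$$
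This is the lower bound. The upper bound follows from it, because $F(\chi_y)F(\chi_{-y})=\pm q$. \done

\begin{lemma}\label{lem_key}
For large $n$, $P_0$ divides none of $P_1,\dots,P_v$ in $\Q[X^{\pm1}]$.
\end{lemma}

{\bf Proof. }Otherwise, choose $j\ge1$ with $P_0\mid P_j$ and $P_j$ of maximal degree. Then $P_j$ divides no $P_{j'}$ with $j'\ne j$, including $j'=0$. Let $I=\{L,\dots,n-1-L\}$. By (\ref{eq_model}), the vectors $\beta_{j,i}$ with $i\in I$ are independent, and their span contains no $\beta_{j',i'}$ with $j'\ne j$ and $i'\in I$.

Let $b_i$ be the primitive vector in the direction of $\beta_{j,i}$. By Lemma \ref{lem_jumps}, $\Psi_{b_i}$ has a jump of size at least 1 at some $\theta_i$. Choose $y^0\in\Lambda\otimes\R$ generic subject to $\ip{y^0}{b_i}=\theta_i$ for $i\in I$. The terms of (\ref{eq_val}) belonging to $\beta_{j',i'}$, with $j'\neq j$ and $i'\in I$, are continuous at $y^0$. Also $\ip{y^0}{a_i}\notin\Z$ for $i\in I$.

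Choose $y^+$ and $y^-$ very close to $y^0$, with $y^+$ on the upper side and $y^-$ on the lower side of each of these $|I|$ jumps. The allowed choices form nonempty open sets which do not depend on $p$. The lattice $Y_p$ has mesh tending to 0 with $1/p$. So, for an ideal sequence in the family with $p$ large, we may take $y^\pm$ to be regular points of $Y_p$.

By Lemmas \ref{lem_bounded} and \ref{lem_jumps}, the remaining terms of (\ref{eq_val}), which belong to $\iota$ and to indices outside $I$, contribute $o(n)$. Hence
$$\val F(\chi_{y^+})-\val F(\chi_{y^-})\ \ge\ n-o(n).$$
For $i\in I$, the number $\{-\ip{y^+}{a_i}\}+\{\ip{y^-}{a_i}\}$ is as close to 1 as we wish. So Lemma \ref{lem_div} bounds the same difference above by $n-n/d+o(n)$. Since $d=O(1)$, this is a contradiction. \done

\begin{lemma}\label{lem_volume}
For large $n$, the following hold.
\begin{enumerate}
\item[(i)] $J$ is a constant multiple of $\prod_i\ell_{a_i}$.
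\item[(ii)] The elements $X^iP_j$ with $j\ge1$ which occur in one row of $A(X)$ are nonzero rational multiples of each other modulo $P_0$.
\item[(iii)] $|\mathrm{Res}(P_0,X^n-1)|\le2^{o(n)}$.
\end{enumerate}
\end{lemma}

{\bf Proof. }Fix $\Delta$. Some $\beta=\beta_{j,i}$ with $j\ge1$ occurs in it, since the $a_i$ are independent. This $\beta$ is not in the span of the $a_{i'}$ occurring in $\Delta$. Indeed, all indices involved lie in an interval of length $o(n)$, so such a relation would give $P_0\mid P_j$, against Lemma \ref{lem_key}. By (\ref{eq_ord}),
$$\mathrm{ord}_\Delta J\ge\sum_{i}A_{\Delta a_{i}}.$$
So $\prod\ell_{a_i}$ divides $J$ in $\C[x]$. Both have degree $nd$, which proves (i).

Thus equality holds for every $\Delta$. By (\ref{eq_ord}) again, any two vectors with $j\geq1$ occurring in $\Delta$ are dependent modulo the $a_i$ occurring in $\Delta$. Such a relation involves a short interval of exponents, so it lifts to $\Q[X^{\pm1}]$. This proves (ii).

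Write $\vartheta_i=x_i\partial/\partial x_i$. By (i), $\det(\vartheta_i\log\vartheta_jh)$ is a nonzero constant. Let $e$ be a vertex of the Newton polytope of $h(x)$, and let $x$ tend to infinity in a generic direction in which $x^e$ dominates. The matrix converges, and its $j$th column tends to $e$ whenever $e_j\ne0$. Hence $e$ has only one nonzero entry. By symmetry, every $x_i^d$ occurs in $h$.

So $d$ annihilates the cokernel of $(a_i):\Lambda\to\Z^n$. By (\ref{eq_exact}), this is the cokernel of $A_0$, which has order $|\mathrm{Res}(P_0,X^n-1)|$. For each prime $l$, its reduction modulo $l$ is a quotient of the cokernel of $A_0(X)$ over $\F_l[X^{\pm1}]$. By Lemma \ref{lem_bounded}, the latter has dimension at most $\deg P_0\le2L$. Hence the order is at most $d^{2L}$, which proves (iii). \done

\begin{lemma}\label{lem_sign}
For large $n$ and each $j\ge1$, there is $k\ge1$ such that $P_0$ divides $(X^k+1)P_j$ in $\Z[X^{\pm1}]$.
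\end{lemma}

{\bf Proof. }Consider the pairs $(j',i)$, with $j'\ge1$ and $i\in\Z$, such that
$$X^iP_{j'}\equiv z_{j',i}P_j\pmod{P_0}\qquad\mbox{for some }z_{j',i}\in\Q^*.$$
Put $z_{j',i}=0$ for all other pairs. Regard $A_0(X)$ as an infinite banded matrix. By Lemma \ref{lem_volume}(ii), the support of each of its rows is contained in the support of $z$ or is disjoint from it. Each row is a relation among the $X^iP_{j'}$ modulo $P_0$. Hence this matrix annihilates $z$.

Since $\det A_0(X)\ne0$, the support of $z$ is infinite. So it contains two pairs with the same $j'$, and $X^kP_j\equiv cP_j\pmod{P_0}$ for some $k\ge1$ and $c\in\Q^*$. Take $k$ minimal.

Suppose that $c=1$. Then $z$ has period $k$, and its $k$ translates have disjoint supports. Their sum is a nonzero translation invariant vector in the kernel. So $P_0(1)=0$, which is false.

Suppose that $|c|\ne1$. Since $P_0\nmid P_j$, some nonconstant factor $Q\in\Z[X]$ of $P_0$ divides $X^k-c$. All roots of $Q$ have the same modulus $\rho\ne1$. The leading and constant coefficients of $Q$ divide those of $P_0$, so they are bounded. Their absolute values are distinct and have ratio $\rho^{\deg Q}$. As $\deg Q=o(n)$, we get $\rho^n\ge2$ or $\rho^n\le1/2$ for large $n$. In either case,
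$$|\mathrm{Res}(P_0,X^n-1)|\ge|\mathrm{Res}(Q,X^n-1)|\ge2^{\,n-\deg Q},$$
contrary to Lemma \ref{lem_volume}(iii).

Hence $c=-1$. The quotient has integer coefficients by Lemma \ref{lem_bounded} and Gauss's lemma. \done

\bigskip
{\bf Proof of Theorem \ref{thm_shape}. }We have $\sum_\beta\beta=\iota=\frac1d\sum_ia_i$. Apply (\ref{eq_model}) and set $X=1$:
$$\frac1d=\sum_{j=0}^v\frac{P_j(1)}{P_0(1)} .$$
By Lemma \ref{lem_sign}, each term lies in $\frac12\Z$. So $d\le2$. If $d=1$, then $h=c\sum x_i$ by symmetry.

Let $d=2$, and return to the original indexing by powers of $\sigma$. By (\ref{eq_factor}), the linear form $\Delta_i=\partial h/\partial x_i$ is an element of $\mathcal D$. Every element of $\mathcal D$ divides $J$, so by Lemma \ref{lem_volume}(i) there are no others. Thus $v=1$, and the second orbit can be indexed so that $\ell_{\beta_{1,i}}=c'\Delta_i\Delta_{i+k}$ for some $k$ and $c'\neq0$. Here $k\ne0$, because at least three vectors occur in $\Delta_i$. The row of $A$ belonging to $\Delta_i$ is the relation $a_i+\beta_{1,i}+\beta_{1,i-k}=0$. Dividing the corresponding relation among the $\ell_\beta$ by $\Delta_i$ gives
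$$x_i=-c'(\Delta_{i+k}+\Delta_{i-k}).$$
So the gradient of $h$ is a multiple of $(\sigma^k+\sigma^{-k})^{-1}x$. Euler's identity $2h=\sum x_i\Delta_i$ gives the stated formula. \done

\section{Concluding Remarks}\label{sec_con}

For ideal sequences of bounded degree in large characteristic, we have shown that a factorization into Gauss sums, of the kind used for Lin's sequences, is forced by the autocorrelation. For large prime $n$, the divisibility of these Gauss sums then leaves only the $m$-sequences, the Helleseth--Gong sequences, and their termwise powers.

This is not a classification of all ideal sequences. The lower bound on $p$ comes from a compactness argument and is not explicit, so nothing is proved about $p=2$ or $p=3$. Sequences whose degree grows with $p$ are not covered. For composite $n$, Theorem \ref{thm_gauss} still holds, but the classification would also have to account for the subfield construction of \cite{GMW}. We expect that this construction and the Helleseth--Gong forms generate all examples of bounded degree in large characteristic.

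\end{document}
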